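\documentclass{iopart}
\usepackage{amssymb}
\eqnobysec
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bw{{\bf w}}
\def\nv{n'_{\rm v}}
\def\G{{\cal G}}
\def\J{{\cal J}}

\begin{document}

\title{Two-loop thermodynamics of a weakly interacting Bose gas at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The controlled finite-temperature theory of the weakly interacting Bose gas, as formulated by Capogrosso-Sansone {\it et al}, contains the mean-field term and the first fluctuation correction. We calculate the second correction for a homogeneous gas in one, two and three dimensions. The result holds at any ratio of temperature to chemical potential on the superfluid side of the fluctuation region, and at subcritical counterflow. All the omitted two-loop terms combine into one integral, whose numerator contains the squared area of the triangle formed by its three momenta. In two and three dimensions the thermal corrections to the pressure and to Landau's normal density become convergent double integrals of elementary functions. In one dimension the triangle degenerates and the integral is found in closed form, as is the correction to the coherence length. The systematic error drops from the second to the third power of the expansion parameter. The formulas reproduce Popov's coefficient in the Lieb--Liniger energy, Wu's logarithm, the corrected sound velocity, and known classical-field limits.
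\end{abstract}

\maketitle

\section{Introduction}

The weakly interacting Bose gas is one of the few many-body systems whose theory can be improved order by order. The first correction to the mean-field energy dates from the 1950s \cite{LHY,Beliaev}. Its extension to finite temperature goes back to Lee and Yang \cite{LY} and to Popov \cite{Popov87}. Capogrosso-Sansone {\it et al} \cite{CS} put this level of description into a compact form, valid in dimensions $d=1,2,3$. Their gas consists of free Bogoliubov quasiparticles with a temperature-dependent spectrum, and the omitted terms are of second order in a small parameter $\gamma$. They argued that no further accuracy is available within this ``pseudo-Hamiltonian'' picture.

In the ground state the next order is known. In 3D it was found by Wu \cite{Wu} and completed by Braaten and Nieto \cite{BN} and by Tan \cite{Tan}. In 2D it is due to Mora and Castin \cite{MC} (see also \cite{Andersen}), and in 1D to Popov \cite{Popov77}.

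At finite temperature only parts of it are available. Shifts of individual quasiparticle energies were studied in \cite{Beliaev,shifts}, and second-order results exist in the normal phase and at the transition \cite{HYL,AT}. The superfluid equation of state used in Monte Carlo comparisons \cite{Spada} and in mathematical work \cite{math} is still at the level of \cite{CS}. Recent self-consistent and renormalization-group calculations \cite{resum} reach the critical region, but they are numerical and are not expansions in the coupling. In 1D, exact integral equations determine the pressure \cite{YY} and the correlation lengths \cite{PK}. The explicit weak-coupling formulas for $T\sim\mu$, however, stop at Bogoliubov order \cite{1D}. We know of no calculation of the complete next order at a general ratio $T/\mu$, in any dimension.

That calculation is the subject of this paper. Its central step is an algebraic identity which splits the two-loop pressure into two pieces. One is exactly what the pseudo-Hamiltonian already contains. The other is a single infrared-regular integral. The identity also holds in the presence of counterflow, so it gives the full two-fluid equation of state.

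We consider a homogeneous gas in continuous space. The interaction is a repulsive contact potential in 1D, and a repulsive potential with range of the order of the scattering length $a$ in 2D and 3D. As in \cite{CS}, the method is diagrammatic and the remainders are power-counting estimates, not mathematical bounds.

Section \ref{sec:key} collects the final formulas. The identity is derived in section \ref{sec:diag} and the integral is evaluated in section \ref{sec:thermo}. Section \ref{sec:est} estimates what is omitted, section \ref{sec:off} treats long-range correlations, and section \ref{sec:check} tests the results against independent ones.

\section{Key results}
\label{sec:key}

\subsection{Coupling constant and one-loop functions}

We set $\hbar=k_{\rm B}=1$, $\epsilon_k=k^2/2m$ and $\sum_\bk=\int{\rm d}^dk/(2\pi)^d$. The coupling $U$ and the subtraction kernel $\Pi$ are those of \cite{CS}. In 1D, $U$ is the strength of the contact potential and $\Pi=0$. Otherwise
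\begin{eqnarray}
U={4\pi/m\over\ln(2/a^2m\epsilon_0)-2\gamma_{\rm E}}\,,\qquad \Pi(k)=-{1\over2(\epsilon_k+\epsilon_0)}\qquad(d=2),\\
U={4\pi a\over m}\,,\qquad \Pi(k)=-{1\over2\epsilon_k}\qquad(d=3),
\end{eqnarray}
where $\gamma_{\rm E}$ is Euler's constant.

The state is specified by the temperature $T$, a positive energy $\nu$ (the $|\tilde\mu|$ of \cite{CS}), and the velocity $\bw$ of the normal component relative to the superfluid. We keep $u=w\sqrt{m/\nu}$ fixed and below unity. In 2D the auxiliary energy $\epsilon_0$ is of order $\nu$ and is held fixed in all derivatives. With
\begin{equation}
x_k=\epsilon_k+\nu,\qquad E_k=\sqrt{x_k^2-\nu^2},\qquad N_\bk={1\over{\rm e}^{(E_k-\bw\cdot\bk)/T}-1},
\end{equation}
the one-loop functions are
\begin{eqnarray}
p_1=-{1\over2}\sum_\bk\left[E_k-x_k-\nu^2\Pi(k)\right]+T\sum_\bk\ln(1+N_\bk),\\
n'=-{\partial p_1\over\partial\nu}=\nv+\sum_\bk{\epsilon_k\over E_k}N_\bk .
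\end{eqnarray}
The vacuum part $\nv$ equals $-\sqrt{m\nu}/\pi$ in 1D, $(m\nu/4\pi)\ln({\rm e}\nu/2\epsilon_0)$ in 2D, and $4(m\nu)^{3/2}/3\pi^2$ in 3D.

\subsection{Thermodynamics in the superfluid region}

The chemical potential (in the rest frame of the superfluid) and the pressure are
\begin{eqnarray}
\mu=\nu+2Un', \label{mu}\\
p={\nu^2\over2U}+2\nu n'+Un'^2+p_1+W+p_{\rm B}. \label{p}
\end{eqnarray}
At $\bw=0$, the first four terms of (\ref{p}) together with (\ref{mu}) are the result of \cite{CS}. The new function is $W(\nu,T,\bw)$.

The last term is needed only in 3D at $T\gg\nu$ and should be omitted otherwise. It is the known thermal contribution \cite{HYL,AT}
\begin{equation}
p_{\rm B}={8Ta^2\over\lambda_T^5}\sum_{i,j,l=1}^\infty{1\over\sqrt{ijl}\,(i+l)(j+l)},\qquad\lambda_T=\sqrt{2\pi\over mT}. \label{pB}
\end{equation}

The density, the entropy density and, at $w=0$, the superfluid density are
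\begin{eqnarray}
n={\nu\over U}+n'+\partial_\nu W, \label{n}\\
s=\partial_T(p_1+W+p_{\rm B})-2U(\partial_Tn')(\partial_\nu W), \label{s}\\
n_{\rm s}=n-n_{\rm L}-{1\over m}\partial_w^2W,\qquad n_{\rm L}=-{1\over dm}\sum_\bk k^2\dot N_k . \label{ns}
\end{eqnarray}
Here $\nu$, $T$, $w$ are the independent variables, a dot denotes $\partial/\partial E$, and $n_{\rm L}$ is Landau's normal density.

\subsection{One dimension}

At all temperatures below the fluctuation region,
\begin{equation}
W=-{mU\nu\over12}+{mUT^2\over8\nu}\,{1+u^2\over(1-u^2)^2}. \label{W1}
\end{equation}
Consequently
\begin{equation}
n_{\rm s}={\nu\over U}+n'-n_{\rm L}-{mU\over12}-{7mUT^2\over8\nu^2}. \label{ns1}
\end{equation}
The single-particle density matrix decays as ${\rm e}^{-r/r_{\rm c}}$, with
\begin{equation}
{1\over r_{\rm c}}={mT\over2n_{\rm s}}\left(1-{mU^2T^2\over4\nu^3}\right). \label{rc}
\end{equation}

\subsection{Two and three dimensions}

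Here $W$ is a quadratic functional of the occupation numbers,
\begin{eqnarray}
W=W_0+\sum_\bk h(k)N_\bk+\sum_{\bk,\bq}K(\bk,\bq)N_\bk N_\bq, \label{W23}\\
K={2U\nu\,\epsilon_k\epsilon_q\sin^2\theta\over E_kE_q}\sum_{\sigma=\pm}{x_k+x_q+x_{\bk+\sigma\bq}\over E^2_{\bk+\sigma\bq}-(E_k+\sigma E_q)^2}. \label{K}
\end{eqnarray}
The angle between $\bk$ and $\bq$ is $\theta$, and poles are principal values.

The angular averages $K_l=\langle K\cos^l\theta\rangle$ with $l=0,1$ are elementary. Put
\begin{equation}
y=x_k+x_q,\qquad b=2\sqrt{\epsilon_k\epsilon_q},\qquad X_\sigma=\sqrt{\nu^2+(E_k+\sigma E_q)^2}.
\end{equation}
Then, with $z=y-\nu-X$,
\begin{eqnarray}
K_l={U\nu\over4E_kE_q}\sum_{\sigma=\pm}\ \sum_{X=\pm X_\sigma}{y+X\over X}\left(-{\sigma z\over b}\right)^l\phi(z), \label{Kl}\\
\phi(z)=z-{\rm sgn}(z)\,{\rm Re}\sqrt{z^2-b^2}\qquad(d=2), \label{phi2}\\
\phi(z)=z-{z^2-b^2\over2b}\ln\left|{z+b\over z-b}\right|\qquad(d=3). \label{phi3}
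\end{eqnarray}
The linear coefficient is
\begin{equation}
h(k)=\sum_\bq\left[K_0+2(d-1)U\nu{\epsilon_k\over E_k}\Pi(q)\right]-\delta_{d,2}\,{mU\nu\over\pi}{\epsilon_k\over E_k}. \label{h}
\end{equation}
At $w=0$ one may replace $K$ by $K_0$ in (\ref{W23}). The correction to Landau's formula is given by
\begin{equation}
\partial_w^2W={1\over d}\sum_\bk k^2\ddot N_k\Big[h(k)+2\sum_\bq K_0N_q\Big]+{2\over d}\sum_{\bk,\bq}kq\,K_1\dot N_k\dot N_q . \label{Www}
\end{equation}

The term $W_0$ is independent of $T$ and $\bw$, and we take it from the ground-state literature. With $n_*=\nu/U$,
\begin{eqnarray}
W_0={C_2\over4\pi^3}\,m^2U\nu^2-U(\nv)^2\qquad(d=2), \label{W02}\\
W_0=-{Un_*^3a^3\over2}\left[8\Big({4\pi\over3}-\sqrt3\Big)\ln(n_*a^3)+C_3+{1024\over9\pi}\right]\quad(d=3). \label{W03}
\end{eqnarray}
Here $C_2\approx1.0005$ \cite{MC}, and $C_3$ is the three-body constant called ${\cal E}_3'$ in \cite{Tan}. The thermal part of $W$ depends on the potential only through $a$.

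\subsection{Accuracy control}

The expansion parameter is
\begin{equation}
\gamma=Um^{d/2}\nu^{d/2-2}\max(\nu,T)\ll1 . \label{gamma}
\end{equation}
Up to a numerical factor, this is $\max(\gamma_0,\gamma_T)$ of \cite{CS}. The fluctuation region is $\gamma\gtrsim1$. Apart from logarithms, our errors are
\begin{equation}
\Delta p\sim\gamma^3\nu^2/U,\qquad\Delta n\sim\Delta n_{\rm s}\sim\gamma^3\nu/U,\qquad\Delta r_{\rm c}/r_{\rm c}\sim\gamma^3 . \label{err}
\end{equation}
The errors in \cite{CS} are $\Delta p\sim\gamma^2n\nu$ and $\Delta n\sim\Delta n_{\rm s}\sim\gamma^2\nu/U$.

\section{Diagrammatic technique at two loops}
\label{sec:diag}

\subsection{The action and approach}

The Matsubara action with counterflow is
\begin{equation}
S=\int_0^{1/T}\!{\rm d}\tau\int{\rm d}{\bf r}\left[\psi^*\Big(\partial_\tau+{\rm i}\bw\cdot\nabla-{\nabla^2\over2m}-\mu\Big)\psi+{g\over2}|\psi|^4\right].
\end{equation}
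We use dimensional regularization, as Braaten and Nieto did at $T=0$ \cite{BN}. The ladder equation relates the bare coupling to $U$:
\begin{equation}
{1\over g}={1\over U}-\Lambda,\qquad\Lambda=-\sum_\bk\Pi(k).
\end{equation}
Thus $\Lambda=0$ in 1D and 3D, while $(d-2)\Lambda\to-m/2\pi$ as $d\to2$.

The same continuation regulates the infrared. Infrared poles of separate diagrams must cancel in the pressure. To see this, pass to Popov's density and phase variables \cite{Popov87}, a substitution with unit Jacobian in this regularization. The vertices then contain the phase only through its gradient, so every line is bounded at small frequency and momentum.

The symmetry-breaking field of \cite{CS} is unsuitable at this order. It adds $-\eta\cos\Phi$ to the energy density, where $\Phi$ is the phase. In 1D at $T>0$ this produces a two-loop term $\eta\langle\Phi^2\rangle^2/8=mT^2/32n$, which survives as $\eta\to0$.

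\subsection{Diagrammatic expansion}

We first expand at fixed $\mu$. In this and the next subsection all functions are therefore taken at $\nu=\mu$. Substituting $\psi=\sqrt{\mu/g}+(\psi_1+{\rm i}\psi_2)/\sqrt2$ gives the vertices
\begin{equation}
\sqrt{g\mu/2}\;\psi_1(\psi_1^2+\psi_2^2)+{g\over8}(\psi_1^2+\psi_2^2)^2
\end{equation}
and the propagators
\begin{equation}
G_{11}={\epsilon_k\over D},\qquad G_{22}={\epsilon_k+2\mu\over D},\qquad G_{21}=-G_{12}={\omega\over D}.
\end{equation}
Here $D=\omega^2+E_k^2$ and $\omega=\xi-{\rm i}\bw\cdot\bk$, with $\xi$ a Matsubara frequency. Write $P=(\xi,\bk)$ and $\sum_P=T\sum_\xi\sum_\bk$, and define
\begin{equation}
I_0=\sum_P{1\over D},\qquad I_1=\sum_P{\epsilon_k\over D}=n'-\mu\Lambda . \label{I}
\end{equation}
Since $D$ is even in $P$, the sums of $\omega/D$ and $\bk/D$ vanish, also at $\bw\ne0$.

The tree and one-loop terms add up to $\mu^2/2U+p_1$. There are three two-loop graphs: the figure-eight, the dumbbell (whose middle line is $1/2\mu$), and the sunset. With $A=I_1$ and $B=I_1+2\mu I_0$, they give
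\begin{eqnarray}
p_2=-{g\over8}(3A^2+2AB+3B^2)+{g\over8}(3A+B)^2+{g\mu\over4}{\cal S}\nonumber\\
\phantom{p_2}=g(I_1^2-\mu^2I_0^2)+{g\mu\over4}{\cal S}, \label{p2}
\end{eqnarray}
where
\begin{equation}
{\cal S}=\int{\rm d}\tau\,{\rm d}{\bf r}\left(6G_{11}^3+12G_{11}G_{12}^2+2G_{11}G_{22}^2-4G_{12}^2G_{22}\right).
\end{equation}

\subsection{Reduction to a single integral}

Let $P_1+P_2+P_3=0$. Using the symmetry of the measure under permutations of the three lines,
\begin{equation}
{\cal S}=8\sum_{P_1,P_2}{\epsilon_1\epsilon_2\epsilon_3+\mu\epsilon_1\epsilon_2+\mu^2\epsilon_3+\omega_1\omega_2(\epsilon_3-\mu)\over D_1D_2D_3}. \label{S}
\end{equation}
The Doppler shifts cancel in $\omega_1+\omega_2+\omega_3=0$. Therefore
\begin{equation}
2\omega_1\omega_2=(D_3-D_1-D_2)+(E_1^2+E_2^2-E_3^2).
\end{equation}

The first bracket cancels a denominator. In the term with $1/D_1D_2$ one may replace $\epsilon_3$ by $\epsilon_1+\epsilon_2$. The contribution to ${\cal S}$ is thus
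\begin{equation}
4\left[(2I_0I_1-\mu I_0^2)-2(I_0I_1-\mu I_0^2)\right]=4\mu I_0^2 .
\end{equation}
This removes $I_0$, which is infrared singular in low dimensions, from (\ref{p2}).

The rest of the numerator in (\ref{S}) is a polynomial in $\epsilon_i$ and $\mu$. Introduce
\begin{equation}
\G={|\bk_1\times\bk_2|^2\over4m^2}={1\over2}\sum_{i<j}\epsilon_i\epsilon_j-{1\over4}\sum_i\epsilon_i^2 ,
\end{equation}
where $|\bk_1\times\bk_2|^2=k_1^2k_2^2-(\bk_1\cdot\bk_2)^2$. The second equality is Heron's formula. Averaging over permutations, the coefficients of $\mu^0$, $\mu^1$ and $\mu^2$ become
\begin{eqnarray}
\epsilon_1\epsilon_2\epsilon_3+{1\over2}\epsilon_3(\epsilon_1^2+\epsilon_2^2-\epsilon_3^2)\ \to\ {2\over3}\,\G\,(\epsilon_1+\epsilon_2+\epsilon_3),\nonumber\\
\epsilon_1\epsilon_2+\epsilon_3(\epsilon_1+\epsilon_2-\epsilon_3)-{1\over2}(\epsilon_1^2+\epsilon_2^2-\epsilon_3^2)\ \to\ 2\G,\\
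2\epsilon_3-\epsilon_1-\epsilon_2\ \to\ 0 .\nonumber
\end{eqnarray}
The polynomial is therefore ${2\over3}\G(x_1+x_2+x_3)$. We obtain the basic identity, valid for all $d$, $T$ and $\bw$:
\begin{equation}
p_2=gI_1^2+{4g\mu\over3}\J,\qquad\J=\sum_{P_1,P_2}{\G\,(x_1+x_2+x_3)\over D_1D_2D_3}. \label{master}
\end{equation}
The factor $\G$ vanishes quadratically with each momentum. This makes $\J$ infrared convergent for $d>1$.

\subsection{The effective chemical potential}

At this order $g$ may be replaced by $U$ in $p_2$. Define $W$ by $p_2=Un'^2+W$. By (\ref{I}) and (\ref{master}),
\begin{equation}
W(\nu)={4U\nu\over3}\J-2U\nu\Lambda n'+U\nu^2\Lambda^2 . \label{Wdef}
\end{equation}
Now write $\mu=\nu+\delta$, count $\delta$ as a one-loop quantity, and re-expand. Through two loops,
\begin{equation}
p={(\nu+\delta)^2\over2U}+p_1(\nu)-n'\delta+Un'^2+W(\nu). \label{reexp}
\end{equation}
The choice $\delta=2Un'$ gives (\ref{mu}) and (\ref{p}), apart from the three-loop term $p_{\rm B}$ discussed in section \ref{sec:est}. So $W$ is precisely the part of the two-loop pressure that the pseudo-Hamiltonian misses.

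\section{Thermodynamic functions in the low-temperature region}
\label{sec:thermo}

\subsection{Frequency sums}

We separate vacuum and thermal parts as is customary for relativistic sunset integrals \cite{LL}. For $0<\tau<1/T$,
\begin{equation}
T\sum_\xi{{\rm e}^{-{\rm i}\xi\tau}\over D}={{\rm e}^{\bw\cdot\bk\tau}\over2E_k}\left[(1+N_\bk){\rm e}^{-E_k\tau}+N_{-\bk}{\rm e}^{E_k\tau}\right].
\end{equation}
Multiplying three such factors and integrating over $\tau$ gives
\begin{equation}
T^2\sum_{\xi_1,\xi_2}{1\over D_1D_2D_3}=R+\sum_{(ijl)}\sum_{\sigma,\sigma'=\pm}{({1\over2}+N_{\sigma\bk_i})({1\over2}+N_{\sigma'\bk_j})\over4E_iE_j\,[E_l^2-(\sigma E_i+\sigma'E_j)^2]}. \label{freq}
\end{equation}
The first sum runs over the three cyclic permutations, and $R$ is independent of $T$ and $\bw$. The left-hand side is regular at $E_l=E_i+E_j$. We may therefore excise the same neighbourhood of each resonance from all terms, which defines their principal values.

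Substituting $\bk=\sigma\bk_i$ and $\bq=\sigma'\bk_j$, we find
\begin{equation}
{4U\nu\over3}\left(\J-\J|_{T=0}\right)=\sum_{\bk,\bq}K(\bk,\bq)\,N_\bk(1+N_\bq), \label{JT}
\end{equation}
with $K$ from (\ref{K}). We do this at $1<d<2$ and continue the result. The relabelling shifts $\bq$ in the term linear in $N_\bk$. At radius $Q$ it produces a surface term of order $Q^{d-2}$, which vanishes in this range.

\subsection{Angular integration and renormalization}

We have $x_{\bk+\sigma\bq}=y-\nu+\sigma b\cos\theta$, and the denominator in (\ref{K}) is $x_{\bk+\sigma\bq}^2-X_\sigma^2$. The partial fractions
\begin{equation}
{y+x\over x^2-X_\sigma^2}=\sum_{X=\pm X_\sigma}{y+X\over2X}\,{1\over x-X}
\end{equation}
reduce the angular average to
\begin{equation}
\phi(z)=b^2\left\langle{\sin^2\theta\over z+b\cos\theta}\right\rangle=z-(z^2-b^2)\left\langle{1\over z+b\cos\theta}\right\rangle .
\end{equation}
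This gives (\ref{phi2}), (\ref{phi3}) and the case $l=0$ of (\ref{Kl}).

An extra factor $\cos\theta$ replaces $\phi$ by $\sigma[(d-1)b^2/d-z\phi]/b$. The first part drops out of the sum over $\sigma$, because $\sum_X(y+X)/X=2$. This gives the case $l=1$. Both $K_l$ stay bounded at small momenta, so the thermal integrals converge for $d>1$.

Next let $q\to\infty$ at fixed $k$. The terms with $X=+X_\sigma$ have $(y+X)/X\to2$ and $z\to\epsilon_k-\sigma E_k$, so that $|z|\ll b$. An integration by parts in $\cos\theta$ shows that $\phi=(d-1)z+O(z^3/b^2)$. The terms with $X=-X_\sigma$ are smaller by a power of $\epsilon_q$. Hence
\begin{equation}
K_0=(d-1)U\nu\,{\epsilon_k\over E_k\epsilon_q}+O(\epsilon_q^{-2}).
\end{equation}
Add and subtract the $\Pi$ term of (\ref{h}), and include the counterterm from (\ref{Wdef}). The coefficient of $N_\bk$ in $W$ becomes
\begin{equation}
\sum_\bq\left[K_0+2(d-1)U\nu{\epsilon_k\over E_k}\Pi(q)\right]+2(d-2)\Lambda\,U\nu{\epsilon_k\over E_k}.
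\end{equation}
The integral now converges for $d<4$. The last term vanishes in 3D and has a finite limit in 2D. This establishes (\ref{W23}) and (\ref{h}).

\subsection{$T=0$ case}

Mora and Castin \cite{MC} found that in 2D, with $U$ taken at $\epsilon_0={\rm e}\mu/2$,
\begin{equation}
p={m\mu^2\over8\pi}\left[{4\pi\over mU}+{1\over2}+{8C_2\over\pi}\,{mU\over4\pi}+\dots\right].
\end{equation}
The last term is $p_2$. By (\ref{master}), $p_2/U$ does not depend on $\epsilon_0$. Equation (\ref{W02}) follows.

In 3D the energy density is \cite{Wu,BN,Tan}
\begin{equation}
{Un^2\over2}\left\{1+{128\over15\sqrt\pi}\sqrt{na^3}+\left[8\Big({4\pi\over3}-\sqrt3\Big)\ln(na^3)+C_3\right]na^3+\dots\right\}.
\end{equation}
Call its last term $\varepsilon_2(n)$. A Legendre transformation gives $p_2=-\varepsilon_2(\mu/U)+U(\nv)^2/2$. Subtracting $U(\nv)^2$ gives (\ref{W03}).

\subsection{Density, entropy and superfluid density}

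Equations (\ref{n}) and (\ref{s}) follow from $n=\partial_\nu p/\partial_\nu\mu$ and $s=\partial_Tp-n\,\partial_T\mu$. In the terms containing $W$ we dropped $2U\partial_\nu n'=O(\gamma)$ against unity.

The normal density is $m^{-1}\partial_w^2p$ at fixed $\mu$ and $T$. Without $W$, expression (\ref{reexp}) is stationary with respect to both $\nu$ and $n'$ when $\delta=\mu-\nu=2Un'$. It therefore contributes exactly $\partial_w^2p_1/m=n_{\rm L}$. The shift of $\nu$ with $w^2$ is of order $\gamma mw^2$, and it affects $W$ only at the next order. This gives (\ref{ns}).

Finally, insert $N_\bk=N_k-(\bw\cdot\bk)\dot N_k+(\bw\cdot\bk)^2\ddot N_k/2+\dots$ into (\ref{W23}). The result is (\ref{Www}).

\subsection{Specifics of one dimension}

Collinear momenta have $\G=0$, but this does not make $\J$ vanish at $d=1$. For a function $f$ of the scalar products of $\bk_1$ and $\bk_2$, one has the standard dimensional shift (cf.\ \cite{Tarasov})
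\begin{equation}
\sum_{\bk_1,\bk_2}|\bk_1\times\bk_2|^2f=4\pi^2d(d-1)\sum^{(d+2)}_{\bk_1,\bk_2}f , \label{shift}
\end{equation}
where the right-hand integral is in $d+2$ dimensions. Indeed, the measure on scalar products is proportional to $|\bk_1\times\bk_2|^{d-3}$, and a Gaussian $f$ fixes the constant. As $d\to1$, only the poles of the right-hand integral survive.

There are no subdivergences. If one loop momentum $q$ is large, the frequency-summed integrand of $\J$ falls as $q^{-2}$. If one momentum is small, $\G/D$ is bounded. Only two regions remain, and both are logarithmic:
\begin{eqnarray}
\J\to{1\over4}\sum_{\bk_1,\bk_2}{\G\over\epsilon_1\epsilon_2\epsilon_3}\qquad\mbox{(all momenta large),} \label{UV}\\
\J\to{3T^2\over8\nu^2}\sum_{\bk_1,\bk_2}{\G\over\epsilon_1\epsilon_2\epsilon_3}\qquad\mbox{(all $\xi_i=0$, momenta small).} \label{IR}
\end{eqnarray}
Equation (\ref{IR}) is written for $w=0$.

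In three dimensions $\sum_{\bk_2}k_2^{-2}k_3^{-2}=1/8k_1$. Near $d=1$, equation (\ref{shift}) thus gives
\begin{equation}
\sum_{\bk_1,\bk_2}{\G\over\epsilon_1\epsilon_2\epsilon_3}\simeq{m\over2}(d-1)\int{\rm d}k_1\,k_1^{2(d-1)-1}.
\end{equation}
The small-momentum end contributes $+m/4$ and the large-momentum end contributes $-m/4$. Multiplying by $4U\nu/3$ gives $-mU\nu/12$ from (\ref{UV}) and $mUT^2/8\nu$ from (\ref{IR}).

Counterflow does not affect the large-momentum region. In the other region it changes $D$ to $(\nu/m)(k^2-u^2k_\parallel^2)$. Rescaling both parallel components restores isotropy, with Jacobian $(1-u^2)^{-1}$. The quantity $|\bk_1\times\bk_2|^2$ is a sum of $d(d-1)/2$ squared minors. The $d-1$ minors that involve the parallel direction acquire a further factor $(1-u^2)^{-1}$. The total factor is
\begin{equation}
{1\over1-u^2}\left[{2\over d}\,{1\over1-u^2}+{d-2\over d}\right]\ \to\ {1+u^2\over(1-u^2)^2}.
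\end{equation}
This gives (\ref{W1}). Equations (\ref{n}) and (\ref{ns}) then give (\ref{ns1}).

\section{Expansion parameter. Estimates for higher-order terms}
\label{sec:est}

Each order of the pressure is infrared finite, so dimensional estimates apply. For $T\lesssim\nu$ the relevant momentum is $k_0=\sqrt{m\nu}$, and an $L$-loop term is of order $\gamma^L\nu^2/U$.

For $T\gg\nu$ the same estimate holds when all lines have zero frequency and $k\sim k_0$. The other contributions contain subgraphs with momenta of order $k_T=\sqrt{mT}$, which act as local vertices for the soft lines \cite{AT}. Suppose such a subgraph has $V$ four-point vertices, $2j$ soft or condensate legs, and $r$ insertions of $\nu$ or $\nabla^2$. It multiplies the estimate by $(k_T/k_0)^\Delta$, where
\begin{equation}
\Delta=d-j(d-2)-(4-d)V-2r .
\end{equation}
Subgraphs with $\Delta=0$ give at most logarithms. A positive $\Delta$ occurs in three cases only.
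\begin{enumerate}
\item Vacuum graphs with $V\le1$. They have at most two loops and are already included.
\item The Hartree self-energy in 3D, with $j=V=1$. Its enhanced part, $2U\zeta(3/2)/\lambda_T^3$, is cancelled wherever it appears by the insertion $\delta=2Un'$. The difference is of order $\gamma\nu$.
\item Vacuum graphs with $V=2$ in 3D. One of them consists of Hartree insertions and is cancelled in the same way. The other is the basketball graph, needed only at $\nu=0$.
\end{enumerate}
The basketball is the triple-sum term in the pressure of Huang, Yang and Luttinger \cite{HYL}; see equation (3.1) of \cite{AT}. At unit fugacity it equals (\ref{pB}). The sum converges because $(i+l)(j+l)\ge(ijl)^{2/3}$. Although it has three loops, it is comparable to $W$ when the thermal and condensate densities are comparable, so it must be kept.

All other terms with $L\ge3$ are at most of order $\gamma^3\nu^2/U$. This gives the estimate for $\Delta p$ in (\ref{err}). Derivatives with respect to $\nu$ and $mw^2$ each cost a factor $1/\nu$, which gives the estimates for the densities.

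Finite-range effects do not change these estimates. In 2D they are exponentially small in $1/mU$. In 3D the effective range contributes of order $Ua^2n\max(k_0,k_T)^5$ to $p$, which is within the error. The three-body coupling, of order $a^4/m$, exceeds the error only in its tree-level term, and that term is contained in $C_3$.

\section{Off-diagonal correlations}
\label{sec:off}

In 2D the density matrix decays with the exponent $mT/2\pi n_{\rm s}$, so (\ref{ns}) improves the exponent directly. In 1D the non-Gaussian part of the phase fluctuations enters at the same order as $W$.

Write $\psi$ in density and phase variables. Up to terms local at the end points, the exponent ${\rm i}[\Phi(r)-\Phi(0)]$ in the correlator equals
\begin{equation}
{\rm i}T\int_0^{1/T}{\rm d}\tau\int_0^r{\rm d}r'\,\partial_{r'}\Phi .
\end{equation}
This is a uniform imaginary source for the phase gradient on a segment of length $r$. For large $r$, the logarithm of the correlator is $-r/T$ times the resulting change in the grand-potential density.

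Let $f(q)$ be that density at a fixed phase gradient $q$. Then $T/r_{\rm c}$ is the stationary value of $f(q)-f(0)-{\rm i}Tq$. Galilean invariance expresses $f$ through the pressure $p(\mu,T,w)$:
\begin{equation}
f(q)=-p\Big(\mu-{q^2\over2m},T,-{q\over m}\Big)=f(0)+{n_{\rm s}q^2\over2m}-{q^4\over8m^2U}[1+O(\gamma)]+\dots
\end{equation}
The stationary point is $q\simeq{\rm i}mT/n_{\rm s}$, for which $|q|/k_0\lesssim\gamma$. Hence
\begin{equation}
{T\over r_{\rm c}}={mT^2\over2n_{\rm s}}-{m^2T^4\over8Un_{\rm s}^4},
\end{equation}
with relative error $O(\gamma^3)$. Setting $n_{\rm s}\simeq\nu/U$ in the correction gives (\ref{rc}).

\section{Comparison with known results}
\label{sec:check}

None of the coefficients tested below was used in deriving (\ref{master}), (\ref{W1}) or (\ref{h}). Unless stated otherwise we expand at fixed $\mu$, so that $p_2=Un'^2+W$.

\subsection{One dimension}

At $T=0$, equation (\ref{W1}) gives $p_2=mU\mu(1/\pi^2-1/12)$. In terms of $\alpha=mU/n$, the energy per particle is then
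\begin{equation}
{n^2\over2m}\left[\alpha-{4\over3\pi}\alpha^{3/2}+\Big({1\over6}-{1\over\pi^2}\Big)\alpha^2\right].
\end{equation}
This is Popov's Bethe-ansatz result \cite{Popov77}.

As $T\to0$, the thermal pressure must be that of phonons, $\pi T^2c/6(c^2-w^2)$. The compressibility gives $c=\sqrt{\mu/m}\,[1+(U/4\pi)\sqrt{m/\mu}\,]$. The required two-loop term is therefore
\begin{equation}
-{1\over24}\,{mUT^2\over\mu}\,{1+u^2\over(1-u^2)^2}.
\end{equation}
In our formula, $Un'^2$ supplies the coefficient $-1/6$ and $W$ supplies $+1/8$, with the same dependence on $u$. Their sum is $-1/24$.

For $T\gg\mu$ the gas is a classical field. Its transfer operator \cite{SSF} is the planar oscillator $-(mT/2)\nabla_\psi^2+(U|\psi|^4/2-\mu|\psi|^2)/T$. Put $\lambda=\sqrt m\,UT/8\mu^{3/2}$ and $M=l^2-1/4$. Perturbation theory about the potential minimum gives the lowest level with angular momentum $l$:
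\begin{equation}
{{\cal E}_l+\mu^2/2UT\over2\sqrt{m\mu}}=e(\lambda)+2M\lambda(1+12\lambda+240\lambda^2)-32M^2\lambda^3+O(\lambda^4).
\end{equation}
Here $e(\lambda)=1/2-\lambda+O(\lambda^2)$ does not depend on $l$. It follows that $p=-T{\cal E}_0$ has the second-order term $3mUT^2/8\mu$, and that
\begin{equation}
{\cal E}_1-{\cal E}_0={mUT\over2\mu}(1+12\lambda+232\lambda^2). \label{gap}
\end{equation}

In the same limit our functions are $n'=n_{\rm L}/2=(T/2)\sqrt{m/\nu}$. Thus $p_2=(1/4+1/8)mUT^2/\mu$, in agreement. Equations (\ref{mu}) and (\ref{ns1}) give $n_{\rm s}=(\mu/U)(1-12\lambda-104\lambda^2)$. With this value, (\ref{rc}) reproduces (\ref{gap}), including the coefficient 232.

\subsection{Sound velocity in two and three dimensions}

At $T=0$, the coefficient of $N_\bk$ in $p_2$ is minus the shift of the quasiparticle energy. Symmetrize the linear term of (\ref{JT}) under $\bq\to-\bk-\bq$ and let $k\to0$. With $I_1=\sum_\bq\epsilon_q/2E_q$, one finds
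\begin{equation}
\sum_\bq K\to{d-1\over d}\,U\mu{\epsilon_k\over E_k}\sum_\bq{\epsilon_q(2\epsilon_q+3\mu)\over E_q^3}=-\Big(1+{d\over2}\Big)UI_1{\epsilon_k\over E_k}.
\end{equation}
The last step follows by differentiating the scaling laws $I_1\propto\mu^{d/2}$ and $\sum_\bq1/E_q\propto\mu^{d/2-1}$.

Adding $2UI_1\epsilon_k/E_k$ from $UI_1^2$ gives $\delta c/c=(d-2)UI_1/4\mu$. The thermodynamic relation $mc^2=n/({\rm d}n/{\rm d}\mu)$, with $n=\mu/g-I_1$, gives the same value. In 3D at fixed density this is Beliaev's correction $8\sqrt{na^3/\pi}$ \cite{Beliaev}. In 2D it equals $mU/8\pi$.

The finite 2D constant in (\ref{h}) can be tested separately. For $k\to0$ and $t=\mu/x_q$, equation (\ref{Kl}) becomes
\begin{equation}
K_0={U\mu\,\epsilon_k\over E_kE_q}\Big(1+t+{3\over2}t^2-2t^3-{3\over2}t^4\Big).
\end{equation}
Integration gives $h=(mU\mu/2\pi)(\epsilon_k/E_k)[\ln(2\epsilon_0/\mu)-3/2]$. Adding $2U\nv\epsilon_k/E_k$ cancels $\epsilon_0$ and again yields $\delta c/c=mU/8\pi$.

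\subsection{Logarithms in three dimensions}

Set $2m=1$. At $T=0$,
\begin{equation}
4\J=\sum_{\bk_1,\bk_2}{\G\over E_1E_2E_3}\;{x_1+x_2+x_3\over E_1+E_2+E_3}.
\end{equation}
Logarithms of an upper cutoff $\kappa$ arise from expanding either fraction to order $\mu^2$.

For the first fraction we use (\ref{shift}). The five-dimensional Fourier transforms of $k^{-2}$, $k^{-4}$ and $k^{-6}$ are $1/(8\pi^2r^3)$, $1/(16\pi^2r)$ and $-r/(64\pi^2)$. The $r^{-5}$ term in the cube of the transform of $1/E$ gives $(3\mu^2/128\pi^2)\ln\kappa$.

The second fraction gives $(3\mu^2/2)\sum\G/[\epsilon_1^2\epsilon_2\epsilon_3(\epsilon_1+\epsilon_2+\epsilon_3)]$. Partial fractions and one Feynman parameter yield
\begin{equation}
\sum_{\bk_2}{\G\over\epsilon_2\epsilon_3(\epsilon_1+\epsilon_2+\epsilon_3)}={k_1\over8\pi}\Big({5\pi\over12}-{\sqrt3\over2}\Big).
\end{equation}
Together the two contributions to $W$ are
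\begin{equation}
{U\mu^3\over64\pi^3}\Big({4\pi\over3}-\sqrt3\Big)\ln{\kappa\over\sqrt\mu}.
\end{equation}
This is Wu's logarithm, with the coefficient it has in (\ref{W03}).

For $T\gg\nu$, the zero-frequency modes with $k_0\ll k\ll k_T$ contribute $4U\nu T^2\sum\G/(\epsilon_1\epsilon_2^2\epsilon_3^2)$ to $W$. The same Fourier transforms give, with $m$ restored,
\begin{equation}
W\simeq{m^3U\nu T^2\over2\pi^2}\ln{T\over\nu}.
\end{equation}
This is equivalent to shifting the origin of $\mu$ by $-UW/\nu$. At the edge of the fluctuation region, $\nu\sim Ta^2/\lambda_T^2$, the shift is $32\pi T(a/\lambda_T)^2\ln(a/\lambda_T)$. That is the logarithm in the critical chemical potential of Arnold and Tom\'a\v sik \cite{AT}.

\section{Conclusions}

The two-loop pressure of a weakly interacting Bose gas is the pseudo-Hamiltonian pressure plus the single integral in (\ref{master}). This extends the controlled description of \cite{CS} by one full order in one, two and three dimensions. It also extends the ground-state results of that order to all temperatures below the fluctuation region and to finite counterflow.

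In 2D and 3D the new term describes energy shifts and pair interactions of the quasiparticles through an elementary kernel, and it gives the first correction to Landau's normal density. In 1D the kernel vanishes at generic momenta. Only two end-point contributions remain, which leads to the closed formulas (\ref{W1})--(\ref{rc}).

The treatment does not cover lattices or the fluctuation region itself. The double integrals in (\ref{W23}) and (\ref{Www}) have not been evaluated numerically here. Tabulating them would allow a direct comparison with quantum Monte Carlo data.

\end{document}
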